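\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pay}{\mathcal{P}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\oN}{\overline{N}}
\newcommand{\ind}[1]{I_{\{#1\}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A short proof for Dynkin games with partial/asymmetric information]{A short proof that non-Markovian Dynkin games\\ with partial and asymmetric information have a value}
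\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Angelis, Merkulov and Palczewski on the existence of a value and of optimal randomised stopping times in zero-sum Dynkin games where the players observe arbitrary filtrations. If ties before the horizon are awarded to the maximiser, the payoff becomes a stopped process plus a non-negative multiple of the indicator of a closed set. Its expectation is then upper semicontinuous in the maximiser's strategy, by an elementary lemma on convergent stopping times. The minimiser undoes the change of rules by a short delay. The proof covers the full statement, including predictable jumps and the infinite horizon, and it uses neither smoothing of strategies nor optional projections.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns zero-sum Dynkin games in continuous time in which each player has her own filtration. A minimiser stops at time $\tau$ and a maximiser at time $\sigma$. The former pays the latter $f_\tau$ if $\tau<\sigma$, $g_\sigma$ if $\sigma<\tau$, and $h_\tau$ in case of a tie, where $f\ge h\ge g$. De Angelis, Merkulov and Palczewski \cite[Theorem 2.4]{DMP} proved that the game has a value in randomised stopping times under a sign condition on the predictable jumps of one of the processes $f$, $g$. They also obtained a saddle point when both processes satisfy such a condition. Our purpose is to prove their theorem by a much shorter and more elementary argument.

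The obstacle to a min-max theorem is the discontinuity of the payoff at $\tau=\sigma$. In \cite{DMP} it is overcome by restricting one player to absolutely continuous strategies. This calls for a series of convergence results for Stieltjes integrals, first to solve the restricted game and then to remove the restriction. Those results rest on Bismut's theorem \cite{Bismut} that a regular process is the optional projection of a continuous one. Both steps are then carried out a second time to accommodate predictable jumps.

We leave the strategies unrestricted and change the payoff instead. If a tie before the horizon pays $f$, the payoff reads
\[
g_{\tau\wedge\sigma}+k_\tau\ind{\tau\le\sigma}\qquad\text{with } k\ge0.
\]
The second term is upper semicontinuous in $\sigma$ along every path. The first term involves a single process at a single stopping time, and Lemma \ref{lem:stop} treats it directly from the hypothesis on jumps. To return to the original game, the minimiser replaces $\tau$ by $\tau+1/n$, which is again a pathwise argument. Apart from basic facts on integration and stopping times, we use only the weak compactness of closed bounded convex sets in a Hilbert space and the separation of disjoint convex sets in $\R^m$.

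\subsection{Literature review}
Non-Markovian games with full information were solved by Lepeltier and Maingueneau \cite{LM} for ordered payoffs. Touzi and Vieille \cite{TV} and Laraki and Solan \cite{LS} relaxed the ordering by allowing randomisation. Markovian games with particular forms of asymmetric information were studied by Gr\"un \cite{Grun}, Gensbittel and Gr\"un \cite{GG}, and De Angelis, Ekstr\"om and Glover \cite{DEG}. The general existence theorem is that of \cite{DMP}. The recent papers \cite{DPS,DHP}, which characterise and construct equilibria, refer to it for existence, and we know of no other proof in the same generality.

Our overall plan comes from \cite{TV} and \cite{DMP}: apply a min-max theorem to an auxiliary game on a weakly compact subset of an $L^2$ space, and compare that game with the original one. The symmetry argument for the saddle point is taken from \cite{DMP}, and our delay is a deterministic counterpart of their one-sided mollification. Those papers use Sion's theorem \cite{Sion}. A special case of the earlier theorems of Kneser \cite{Kneser} and Fan \cite{Fan} is enough, and we include its standard proof.

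Other ingredients also have precedents. With full information and ordered payoffs, the value is known to be insensitive to the payoff at ties before the horizon (cf.\ \cite{LM,LS}). Modifying payoffs at their discontinuities is a familiar device in game theory, see Simon and Zame \cite{SZ} and Reny \cite{Reny}. The passage between increasing processes and families of stopping times is standard (see \cite{TV,SS}), and we combine it with the usual argument for convergence of quantile functions. Lemma \ref{lem:stop} is an elementary relative of the continuity theorems of Baxter and Chacon \cite{BC} and Meyer \cite{Meyer}; see also Pennanen and Perkki\"o \cite{PP}, whose term \emph{subregular} we borrow. Our contribution is the reduction of the game to this lemma through the decomposition displayed above.

\subsection{Structure of the paper}
Section \ref{sec:setting} describes the game and states the results. Section \ref{sec:reform} introduces the modified payoff and a parametrisation of the maximiser's strategies. Section \ref{sec:value} deduces the main theorem from a min-max lemma and two propositions, which are proved in Sections \ref{sec:tech}--\ref{sec:delay}. The game conditioned on initial information is treated in Section \ref{sec:cond}.

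\section{Problem setting and main results}\label{sec:setting}

The setting is that of \cite{DMP}. Let $(\Omega,\F,\Prob)$ be a complete probability space and let $T\in(0,\infty]$. The time set is the compact interval $[0,T]$, so a c\`adl\`ag process has a value and a left limit at $T$ even if $T=\infty$. We are given a filtration $(\F_t)_{t\in[0,T]}$ and two subfiltrations: $(\F^1_t)$ for the minimiser and $(\F^2_t)$ for the maximiser. Unless stated otherwise, adaptedness refers to $(\F_t)$, and stopping times are $(\F_t)$-stopping times with values in $[0,T]$. When the minimiser stops at $s$ and the maximiser at $t$, the payoff is
\[
\Pay(s,t)=f_s\ind{s<t}+g_t\ind{t<s}+h_s\ind{s=t}.
\]
The following assumptions hold throughout.
\begin{itemize}
\item[\bf(H1)] The three filtrations are right-continuous and contain all $\Prob$-null sets at time $0$.
\item[\bf(H2)] $f$ and $g$ are c\`adl\`ag and adapted, and $M:=\sup_{t\in[0,T]}(|f_t|\vee|g_t|)$ is integrable.
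\item[\bf(H3)] $h$ is measurable and adapted, and almost surely $f_t\ge h_t\ge g_t$ for all $t\in[0,T]$.
\end{itemize}
Pathwise statements are understood to hold outside a null set.

Let $\A^i$, $i=1,2$, be the convex set of $(\F^i_t)$-adapted, c\`adl\`ag, non-decreasing processes $\rho$ with $\rho_{0-}=0$ and $\rho_T=1$. For such a process put
\[
Q_\rho(z)=\inf\{t\in[0,T]:\rho_t>z\},\qquad z\in[0,1).
\]
The randomisation devices are two random variables $Z_1,Z_2$, uniform on $[0,1)$, such that $Z_1$, $Z_2$ and $\F_T$ are mutually independent.

\begin{definition}
The \emph{randomised stopping times} of the minimiser and of the maximiser are the variables $\tau=Q_\xi(Z_1)$, $\xi\in\A^1$, and $\sigma=Q_\zeta(Z_2)$, $\zeta\in\A^2$, respectively. We identify them with their generating processes $\xi$, $\zeta$ and write $N(\xi,\zeta)=\E[\Pay(\tau,\sigma)]$. The game has a \emph{value} $V$ if
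\[
V_*:=\sup_{\zeta\in\A^2}\inf_{\xi\in\A^1}N(\xi,\zeta)
\qquad\text{and}\qquad
V^*:=\inf_{\xi\in\A^1}\sup_{\zeta\in\A^2}N(\xi,\zeta)
\]
are both equal to $V$. A pair $(\xi^*,\zeta^*)$ is a \emph{saddle point} if $N(\xi^*,\zeta)\le N(\xi^*,\zeta^*)\le N(\xi,\zeta^*)$ for all $\xi\in\A^1$ and $\zeta\in\A^2$.
\end{definition}

Recall that a stopping time $\eta>0$ is \emph{predictable} if it is the limit of a non-decreasing sequence of stopping times $\eta_n<\eta$. The $\sigma$-algebra $\F_{\eta-}$ is generated by $\F_0$ and the sets $C\cap\{t<\eta\}$ with $C\in\F_t$. We write $\Delta X_t=X_t-X_{t-}$.

\begin{definition}
A c\`adl\`ag adapted process $X$ with $\E[\sup_t|X_t|]<\infty$ is \emph{subregular} if
\begin{equation}\label{eq:subreg}
\E[\Delta X_\eta\,|\,\F_{\eta-}]\ge0\quad\text{a.s.\ for every predictable $\eta$ with values in $(0,T]$.}
\end{equation}
It is \emph{regular} if equality always holds.\footnote{For $T=\infty$, regularity is stated in \cite{DMP} separately on $[0,\infty)$ and at $\infty$. This gives equality in \eqref{eq:subreg} for every $\eta$: if $B\in\F_{\eta-}$, then $B\cap\{\eta\le m\}\in\F_{(\eta\wedge m)-}$ for $m\ge1$, and $B\cap\{\eta=\infty\}\in\F_{\infty-}$.}
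\end{definition}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(i)] If $g$ is subregular, the game has a value $V$, and $\inf_{\xi}N(\xi,\zeta^*)=V$ for some $\zeta^*\in\A^2$.
\item[(ii)] If $-f$ is subregular, the game has a value $V$, and $\sup_{\zeta}N(\xi^*,\zeta)=V$ for some $\xi^*\in\A^1$.
\item[(iii)] If both $g$ and $-f$ are subregular, then $(\xi^*,\zeta^*)$ is a saddle point.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{DMP}, which reads as follows.

\begin{corollary}[{\cite[Theorem 2.4]{DMP}}]\label{cor:DMP}
Assume {\rm(H1)--(H3)}. Let $f=\tilde f+\hat f$ and $g=\tilde g+\hat g$, where $\tilde f,\tilde g$ are regular and $\hat f,\hat g$ are adapted, right-continuous, piecewise-constant processes of integrable variation which vanish at $0$ and do not jump at $T$. If $\hat f$ is non-increasing or $\hat g$ is non-decreasing, the game has a value. If both conditions hold, it has a saddle point.
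\end{corollary}

\begin{proof}
If $\hat g$ is non-decreasing, then $\Delta g\ge\Delta\tilde g$, so $g$ is subregular. If $\hat f$ is non-increasing, then $\Delta f\le\Delta\tilde f$, so $-f$ is subregular. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The case $\hat f=\hat g=0$ is \cite[Theorem 2.5]{DMP}. In \cite[Section 2]{DPS} the hypotheses for a saddle point are recalled in terms of predictable projections: ${}^pf\le f_-$ and ${}^pg\ge g_-$ on $(0,T)$, with equalities at $T$. That form is also covered by (iii). Note that (i) puts no condition on the jumps of $f$. If neither $g$ nor $-f$ is subregular, the value may fail to exist \cite[Section 6.3]{DMP}.
\end{remark}

For completeness we also recover the conditional version \cite[Theorem 2.6]{DMP}.

\begin{corollary}\label{cor:cond}
Let $\G\subseteq\F^1_0\cap\F^2_0$ be a $\sigma$-algebra and put $J(\xi,\zeta)=\E[\Pay(\tau,\sigma)\,|\,\G]$. In cases {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main},
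\begin{equation}\label{eq:cond}
\esssup_{\zeta\in\A^2}\essinf_{\xi\in\A^1}J(\xi,\zeta)=\essinf_{\xi\in\A^1}\esssup_{\zeta\in\A^2}J(\xi,\zeta)\quad\text{a.s.}
\end{equation}
In case {\rm(iii)}, $J(\xi^*,\zeta)\le J(\xi^*,\zeta^*)\le J(\xi,\zeta^*)$ a.s.\ for every $\xi\in\A^1$ and $\zeta\in\A^2$.
\end{corollary}

\section{Reformulation as a game with ties awarded to the maximiser}\label{sec:reform}

Let $k_t=f_t-g_t$ for $t<T$ and $k_T=h_T-g_T$, so that $0\le k\le2M$. Define
\begin{equation}\label{eq:Pbar}
\oP(s,t)=g_{s\wedge t}+k_s\ind{s\le t},\qquad \oN(\xi,\zeta)=\E[\oP(\tau,\sigma)].
\end{equation}
The payoffs $\oP$ and $\Pay$ agree unless $s=t<T$, in which case $\oP$ pays $f_s$ instead of $h_s$. Hence both are bounded in absolute value by $M$, and
\begin{equation}\label{eq:order}
N\le\oN.
\end{equation}

For $\rho\in\A^i$ and $t\in(0,T]$, we have $Q_\rho(z)<t$ if and only if $z<\rho_{t-}$. It follows that each $Q_\rho(z)$ is a stopping time, that $Q_\rho$ is $\mathcal B([0,1))\otimes\F_T$-measurable, and that $z\mapsto Q_\rho(z)$ carries Lebesgue measure to the measure $d\rho$ on $[0,T]$. The map $\oP$ is $\mathcal B([0,T]^2)\otimes\F_T$-measurable, so independence and Fubini's theorem give
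\begin{equation}\label{eq:fubini}
\oN(\xi,\zeta)=\int_0^1\!\!\int_0^1\E\big[\oP\big(Q_\xi(u),Q_\zeta(v)\big)\big]\,du\,dv
=\E\Big[\int_{[0,T]}\int_{[0,T]}\oP(s,t)\,d\xi_s\,d\zeta_t\Big].
\end{equation}
In particular, $\oN$ is affine in each argument.

We describe the maximiser's strategies by their values at rational times. Let $D=\mathbb Q\cap[0,T)$, let $\mu$ be a probability measure charging every point of $D$, and set
\[
K=\big\{x\in L^2(\mu\otimes\Prob):\ x_q\text{ is $\F^2_q$-measurable and } 0\le x_q\le x_r\le1\text{ a.s., for all } q\le r\text{ in }D\big\}.
\]
This set is convex and bounded. It is closed, because a sequence converging in norm has a subsequence converging a.s.\ at every $q\in D$. Given $x\in K$, take a version for which the inequalities hold everywhere, and put
\[
\zeta^x_t=\lim_{q\downarrow t,\ q\in D\cap(t,T)}x_q\quad(t<T),\qquad\zeta^x_T=1.
\]
By (H1), $\zeta^x\in\A^2$. Up to indistinguishability, the map $x\mapsto\zeta^x$ is well defined and affine. It maps $K$ onto $\A^2$, since $\zeta=\zeta^x$ when $x$ is the restriction of $\zeta$ to $D$. Finally, $\zeta^x_t\le x_q\le\zeta^x_q$ for $t<q\in D$, and therefore
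\begin{equation}\label{eq:quantile}
x_q>v\ \Longrightarrow\ Q_{\zeta^x}(v)\le q,\qquad\qquad x_q\le v\ \Longrightarrow\ Q_{\zeta^x}(v)\ge q.
\end{equation}

\section{A min-max lemma and existence of value}\label{sec:value}

Theorem \ref{thm:main} follows from three statements. The first is a special case of the Kneser--Fan theorem.

\begin{lemma}\label{lem:minmax}
Let $K$ be a non-empty closed bounded convex subset of a Hilbert space, and let $Y$ be a non-empty convex set. Let $\varphi:K\times Y\to\R$ be bounded, affine in each argument, and upper semicontinuous in the first argument for the norm topology. Then there is $x^*\in K$ with
\[
\inf_{y\in Y}\varphi(x^*,y)=\inf_{y\in Y}\sup_{x\in K}\varphi(x,y).
\]
\end{lemma}

\begin{proposition}\label{prop:usc}
If $g$ is subregular, then for each $\xi\in\A^1$ the map $x\mapsto\oN(\xi,\zeta^x)$ is upper semicontinuous on $K$ for the norm topology.
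\end{proposition}

\begin{proposition}\label{prop:delay}
For each $\zeta\in\A^2$ we have $\inf_{\xi\in\A^1}\oN(\xi,\zeta)\le\inf_{\xi\in\A^1}N(\xi,\zeta)$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
(i) By \eqref{eq:fubini} and Proposition \ref{prop:usc}, Lemma \ref{lem:minmax} applies to $\varphi(x,\xi)=\oN(\xi,\zeta^x)$ on $K\times\A^1$. Put $\zeta^*=\zeta^{x^*}$. Using \eqref{eq:order}, the lemma and Proposition \ref{prop:delay} in turn, we get
\[
V^*\le\inf_{\xi}\sup_{\zeta}\oN(\xi,\zeta)=\inf_{\xi}\oN(\xi,\zeta^*)\le\inf_{\xi}N(\xi,\zeta^*)\le V_*.
\]
Since $V_*\le V^*$, equality holds throughout.

(ii) Exchange the two players and replace $(f,g,h)$ by $(-g,-f,-h)$. This preserves (H1)--(H3) and changes the sign of the payoff, so (i) applies.

(iii) By (i) and (ii), $N(\xi^*,\zeta)\le V\le N(\xi,\zeta^*)$ for all $\xi$ and $\zeta$. In particular $N(\xi^*,\zeta^*)=V$.
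\end{proof}

\subsection{Technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:minmax}]
Let $w=\inf_y\sup_x\varphi(x,y)$. We need a point common to the sets $\{x\in K:\varphi(x,y)\ge c\}$, where $y\in Y$ and $c<w$. These sets are closed, bounded and convex, hence weakly compact. If they have no common point, there are $y_1,\dots,y_m\in Y$ and $c<w$ such that the convex set
\[
C=\big\{\big(\varphi(x,y_1),\dots,\varphi(x,y_m)\big):x\in K\big\}\subseteq\R^m
\]
is disjoint from $[c,\infty)^m$. By separation there is $\lambda\in\R^m\setminus\{0\}$ with $\lambda\cdot a\le\lambda\cdot b$ for all $a\in C$ and $b\in[c,\infty)^m$. Letting $b_i\to\infty$ shows that $\lambda_i\ge0$, so we may assume $\sum_i\lambda_i=1$. The choice $b=(c,\dots,c)$ then gives $\sup_x\varphi(x,\sum_i\lambda_iy_i)\le c<w$, a contradiction.
\end{proof}

The next lemma is the only place where condition \eqref{eq:subreg} is used. The sequence in it need not be monotone.

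\begin{lemma}\label{lem:stop}
Let $X$ be subregular, and let $\theta_n,\theta$ be stopping times with $\theta_n\to\theta$ a.s. Then
\[
\limsup_{n\to\infty}\E[X_{\theta_n}]\le\E[X_\theta].
\]
\end{lemma}

\begin{proof}
By (H1) we may assume that $\theta_n\to\theta$ everywhere. Let $A=\{\theta_n<\theta\text{ for infinitely many }n\}$, and put $\eta=\theta$ on $A$ and $\eta=T$ off $A$.

We first check that $\eta$ is predictable. The stopping times $\alpha_n=\inf_{m\ge n}\theta_m$ increase to $\theta$, and the events $A_n=\{\alpha_n<\theta\}\in\F_{\alpha_n}$ decrease to $A$. Take constants $t_n\in[0,T)$ increasing to $T$, and put $\eta_n=\alpha_n\wedge t_n$ on $A_n$ and $\eta_n=t_n$ off $A_n$. These are stopping times, they increase to $\eta$, and $\eta_n<\eta$, as required.

Next, $\{\theta_n<\theta\}=\bigcup_{q\in D}\{\theta_n\le q<\theta\}$. The set indexed by $q$ belongs to $\F_q$, and it is contained in $\{q<\eta\}$ because $\theta\le\eta$. Hence $\{\theta_n<\theta\}\in\F_{\eta-}$, and \eqref{eq:subreg} gives
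\begin{equation}\label{eq:jump}
\E[X_{\theta_n}]\le\E\big[X_{\theta_n}+\Delta X_\eta\ind{\theta_n<\theta}\big].
\end{equation}
The integrand on the right converges to $X_\theta$ on every path. Indeed, along the indices with $\theta_n\ge\theta$ this is right-continuity. If there are infinitely many other indices, then $\eta=\theta$, and the limit along them is $X_{\theta-}+\Delta X_\theta=X_\theta$. The integrand is dominated by $3\sup_t|X_t|$, so the right-hand side of \eqref{eq:jump} tends to $\E[X_\theta]$.
\end{proof}

\subsection{Verification of upper semicontinuity}\label{sec:usc}

\begin{proof}[Proof of Proposition \ref{prop:usc}]
Let $x^n\to x$ in $K$, and write $\zeta^n=\zeta^{x^n}$ and $\zeta=\zeta^x$. Pass to a subsequence along which $\oN(\xi,\zeta^n)$ tends to its upper limit and $x^n_q\to x_q$ a.s.\ for all $q\in D$. Fix $u,v\in[0,1)$ such that $\Prob(x_q=v)=0$ for all $q\in D$. This excludes only countably many $v$. Consider the (non-randomised) stopping times
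\[
\tau=Q_\xi(u),\qquad\sigma_n=Q_{\zeta^n}(v),\qquad\sigma=Q_\zeta(v).
\]
Outside a null set, \eqref{eq:quantile} shows the following for every $q\in D$. If $q<\sigma$, then $x_q<v$, so eventually $x^n_q<v$ and $\sigma_n\ge q$. If $q>\sigma$, then $x_q>v$, so eventually $x^n_q>v$ and $\sigma_n\le q$. As $D$ is dense in $[0,T]$, we obtain $\sigma_n\to\sigma$ a.s.

Now take the two terms of \eqref{eq:Pbar} separately:
\[
\limsup_{n\to\infty}\E[g_{\tau\wedge\sigma_n}]\le\E[g_{\tau\wedge\sigma}],\qquad
\limsup_{n\to\infty}\E[k_\tau\ind{\tau\le\sigma_n}]\le\E[k_\tau\ind{\tau\le\sigma}].
\]
The first inequality is Lemma \ref{lem:stop}. The second is Fatou's lemma, since $0\le k_\tau\le 2M$ and $\limsup_n\ind{\tau\le\sigma_n}\le\ind{\tau\le\sigma}$. Thus, for almost every $(u,v)$,
\[
\limsup_{n\to\infty}\E\big[\oP\big(Q_\xi(u),Q_{\zeta^n}(v)\big)\big]\le\E\big[\oP\big(Q_\xi(u),Q_\zeta(v)\big)\big].
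\]
These expectations are bounded by $\E[M]$. By \eqref{eq:fubini} and Fatou's lemma in $(u,v)$, we conclude that $\limsup_n\oN(\xi,\zeta^n)\le\oN(\xi,\zeta)$.
\end{proof}

\subsection{Approximation with delayed strategies}\label{sec:delay}

\begin{proof}[Proof of Proposition \ref{prop:delay}]
Let $\xi\in\A^1$ and $\zeta\in\A^2$ generate the randomised stopping times $\tau$ and $\sigma$. Put $\xi^n_t=\xi_{t-1/n}$ for $t<T$, with $\xi=0$ at negative times, and $\xi^n_T=1$. Then $\xi^n\in\A^1$, and it generates $\tau_n=(\tau+1/n)\wedge T$. On each path one of three cases occurs.
\begin{itemize}
\item If $\tau<\sigma$, then eventually $\tau_n<\sigma$, and $\oP(\tau_n,\sigma)=f_{\tau_n}\to f_\tau=\Pay(\tau,\sigma)$.
\item If $\sigma\le\tau$ and $\sigma<T$, then $\sigma<\tau_n$, and $\oP(\tau_n,\sigma)=g_\sigma\le\Pay(\tau,\sigma)$.
\item If $\sigma=\tau=T$, then $\oP(\tau_n,\sigma)=h_T=\Pay(\tau,\sigma)$.
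\end{itemize}
Dominated convergence gives $\lim_n\oN(\xi^n,\zeta)\le N(\xi,\zeta)$. Since $\xi$ was arbitrary, the claim follows.
\end{proof}

The proof of Theorem \ref{thm:main}, and hence of Corollary \ref{cor:DMP}, is now complete.

\subsection{Proof of Corollary \ref{cor:cond}}\label{sec:cond}

We use the pasting argument of \cite[Section 5.5]{DMP}. For $\zeta,\zeta'\in\A^2$ and $B\in\G$, the process $\zeta''=I_B\zeta+I_{B^c}\zeta'$ belongs to $\A^2$, and
\[
J(\xi,\zeta'')=I_BJ(\xi,\zeta)+I_{B^c}J(\xi,\zeta').
\]
So for fixed $\xi$ the family $\{J(\xi,\zeta):\zeta\in\A^2\}$ is closed under pairwise maxima, and its essential supremum is the limit of a non-decreasing sequence from the family. The same holds for minima in $\xi$. Since $|J|\le\E[M\,|\,\G]$, dominated convergence yields
\begin{equation}\label{eq:ess}
\E\big[\esssup_\zeta J(\xi,\zeta)\big]=\sup_\zeta N(\xi,\zeta),\qquad
\E\big[\essinf_\xi J(\xi,\zeta)\big]=\inf_\xi N(\xi,\zeta).
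\end{equation}
Let $\underline V$ and $\overline V$ be the left- and right-hand sides of \eqref{eq:cond}. Then $\underline V\le\overline V$ a.s., while \eqref{eq:ess} and Theorem \ref{thm:main} give $\E[\overline V]\le V^*=V_*\le\E[\underline V]$. This proves \eqref{eq:cond}. In case (iii), the three variables
\[
\essinf_\xi J(\xi,\zeta^*)\le J(\xi^*,\zeta^*)\le\esssup_\zeta J(\xi^*,\zeta)
\]
all have expectation $V$ by \eqref{eq:ess}. They therefore coincide a.s., which is the last assertion.\qed

\end{document}
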